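\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\subset}{\subseteq}
\renewcommand{\emptyset}{\varnothing}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbS}{\mathbb S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\abs}{\partial^{\mathrm{abs}}}
\newcommand{\arv}{\partial^{\mathrm{Arv}}}
\newcommand{\euc}{\partial^{\mathrm{Euc}}}
\newcommand{\Wmax}{\mathcal W^{\max}}
\newcommand{\mco}{\operatorname{co}^{\mathrm{mat}}}
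\newcommand{\ran}{\operatorname{ran}}
\newcommand{\df}[1]{{\bf #1}}

\title[Removing absolute extreme points]{Removing the absolute extreme points of matrix convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Evert showed that a closed bounded matrix convex set can have no absolute extreme points. This article determines where such sets occur. Given closed bounded matrix convex sets $M\subset K$, with $K(1)$ not contained in a line, we construct a set between $M$ and $K$ whose absolute extreme points are only the unavoidable ones, namely the absolute extreme points of $K$ that lie in $M$. The construction preserves the class of free spectrahedrops.

It follows that a compact convex set $C\subset\R^g$ is the first level of a closed bounded matrix convex set without absolute extreme points if and only if every extreme point of $C$ lies on an ellipse contained in $C$. More generally, we classify the sets of tuples of size at most $n$ which occur as the set of absolute extreme points when level $n$ is prescribed. We also show that, in two or more variables, sets without absolute extreme points are dense but meager, and we exhibit one in two variables which is defined by linear inequalities with scalar coefficients.
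\end{abstract}

\maketitle

\section{Introduction}

The Krein--Milman problem for matrix convex sets has different answers for different kinds of extreme point. Matrix extreme points always span a closed bounded matrix convex set \cite{WW99}, but they may be highly redundant. Kleski's absolute extreme points \cite{KLS14}, also called free extreme points, have no such redundancy. They correspond to those boundary representations, in the sense of Arveson \cite{A69}, which act on finite dimensional spaces. Boundary representations always exist in abundance \cite{DM05,A08,DK15}, but all of them may be infinite dimensional. See \cite{EPS24} for a survey.

Evert \cite{E18} exhibited closed bounded matrix convex sets with no absolute extreme points. His sets are the noncommutative convex hulls $K_X$ of tuples $X$ of compact self-adjoint operators which have no nonzero finite dimensional reducing subspace and for which $0$ is in the finite interior of $K_X$. Kriel \cite[Example 6.30]{Kr19} obtained an example from the Cuntz isometries. Passer \cite{P22} observed that Kriel's example is a complex free spectrahedron and found further ones, whereas bounded real free spectrahedra are spanned by their absolute extreme points by a theorem of Evert and Helton \cite{EH19}. More recently, Evert and Passer \cite{EP25} gave free spectrahedrops without absolute extreme points which are closed under complex conjugation.

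These results produce particular families of examples. In the opposite direction, the geometry of the first level can force absolute extreme points to exist. Passer and Shalit \cite[Proposition 4.3]{PS19} showed that a corner of the first level is always absolute extreme, and further conditions of this kind are in \cite[Section 3]{P22}.

In this article we give a necessary and sufficient condition. If $M\subset L\subset K$ are matrix convex sets, then every absolute extreme point of $K$ which lies in $M$ is an absolute extreme point of $L$. Our main result, Theorem \ref{thm:main}, says that, apart from a degenerate one dimensional case, all other absolute extreme points can be removed at once. A special case is the following, in which an \df{ellipse} is the image of a circle under an injective affine map $\R^2\to\R^g$.

\begin{cor}\label{cor:ellipse}
Let $C\subset\R^g$ be a nonempty compact convex set. There is a closed bounded matrix convex set with first level $C$ and no absolute extreme points if and only if every extreme point of $C$ lies on an ellipse contained in $C$.
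\end{cor}

For $g\geq2$, this condition holds for every convex body with $C^2$ boundary. We now fix our terminology, after which we state the results in full.

\subsection{Notation and Definitions}
Let $\bbS_n^g$ be the space of $g$-tuples of complex self-adjoint $n\times n$ matrices, so that $\bbS_1^g=\R^g$. The norm of a tuple is the largest operator norm of its entries. Direct sums, block matrices and products $V^*XV$ are formed entry by entry. If $V$ is an isometry, then $V^*XV$ is a \df{compression} of $X$. A tuple is \df{irreducible} if its entries have no common nontrivial reducing subspace. All Hilbert spaces below are finite dimensional and are identified with spaces $\C^n$ by choosing orthonormal bases.

For $\Gamma\subset\cup_n\bbS_n^g$, the set $\Gamma(n)=\Gamma\cap\bbS_n^g$ is \df{level $n$} of $\Gamma$. We call $\Gamma$ \df{closed}, or a \df{$G_\delta$ set}, if each level has this property, and \df{bounded} if the norms of its elements are bounded. It is \df{unitarily invariant} if $U^*XU\in\Gamma$ whenever $X\in\Gamma$ and $U$ is unitary.

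\subsection{Matrix Convex Sets and Their Extreme Points}
A \df{matrix convex combination} is a finite sum $\sum_jV_j^*Z^jV_j$ with $\sum_jV_j^*V_j=I$. The set of all such combinations of elements of $\Gamma$ is the \df{matrix convex hull} $\mco\Gamma$. A set is \df{matrix convex} if it equals its hull or, equivalently, if it is closed under direct sums and compressions. We write $\cK_g$ for the collection of nonempty closed bounded matrix convex subsets of $\cup_n\bbS_n^g$. For a nonempty compact convex set $C\subset\R^g$, the largest member of $\cK_g$ with first level $C$ is
\[
\Wmax(C)=\{X \mid v^*Xv\in C\text{ for all unit vectors }v\}.
\]

Let $K\in\cK_g$. A tuple $X\in K$ is an \df{absolute extreme point} of $K$, written $X\in\abs K$, if the following holds: whenever $X=\sum_jV_j^*Z^jV_j$ is a matrix convex combination of elements of $K$, the tuple $X$ is unitarily equivalent to a direct summand (possibly all) of each $Z^j$ for which $V_j\ne0$. A \df{one step dilation} of $X\in\bbS_n^g$ is a tuple
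\begin{equation}\label{eq:dilation}
\begin{pmatrix}X&\beta\\ \beta^*&\gamma\end{pmatrix}\in\bbS_{n+1}^g,
\end{equation}
and it is \df{trivial} if $\beta=0$. The \df{Arveson boundary} $\arv K$ consists of the $X\in K$ all of whose one step dilations in $K$ are trivial. By \cite[Theorem 1.1(3) and Section 3.2]{EHKM18},
\begin{equation}\label{eq:EHKM}
\abs K=\{X\in\arv K\mid X\text{ is irreducible}\}.
\end{equation}
Finally, $\euc K$ is the union over $n$ of the sets of classical extreme points of $K(n)$.

\subsection{Linear Pencils and Free Spectrahedrops}
For $A=(A_0,\dots,A_g)\in\bbS_d^{g+1}$, the \df{linear pencil} $L_A$ is defined by
\[
L_A(X)=A_0\otimes I-A_1\otimes X_1-\dots-A_g\otimes X_g.
\]
The solution set of $L_A(X)\succeq0$ is a \df{free spectrahedron}. A \df{free spectrahedrop} is a set of the form
\[
\{X\mid L_A(X,Y)\succeq0\text{ for some self-adjoint $h$-tuple }Y\},
\]
where $L_A$ is a pencil in $g+h$ variables. The coefficients are complex and we do not require $A_0=I$. In particular, linear equations may be included among the constraints.

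\subsection{Main Results}

\begin{theorem}\label{thm:main}
Let $M,K\in\cK_g$ with $M\subset K$, and assume that $K(1)$ is not contained in a line.
\begin{enumerate}
\item\label{it:sandwich} There is an $L\in\cK_g$ such that
\[
M\subset L\subset K\qquad\text{and}\qquad \abs L=M\cap\abs K.
\]
In particular, some member of $\cK_g$ between $M$ and $K$ has no absolute extreme points if and only if $M\cap\abs K=\emptyset$. If $M$ and $K$ are free spectrahedrops, then so is $L$. If $M$ and $K$ are closed under entrywise complex conjugation, then so is $L$.
\item\label{it:prescribe} Let $E$ be any unitarily invariant $G_\delta$ set with
\[
M\cap\abs K\subset E\subset\abs M\cap\euc K.
\]
Then there is an $L\in\cK_g$ such that $M\subset L\subset K$ and $\abs L=E$.
\end{enumerate}
\end{theorem}

The assumption on $K(1)$ cannot be dropped, since a member of $\cK_g$ whose first level is a segment or a point always has absolute extreme points. When $M$ and $K$ are the smallest and largest sets with a given level $n$, the conditions on $E$ in item \eqref{it:prescribe} are also necessary for sets $E$ of tuples of size at most $n$; see Theorem \ref{thm:levels}.

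Our second result measures how common these sets are. We give $\cK_g$ the metric $d(K,L)=\sup_n d_H(K(n),L(n))$, where $d_H$ is the Hausdorff distance. This metric is complete, because closure under direct sums and compressions passes to levelwise Hausdorff limits.

\begin{theorem}\label{thm:generic}
Let $g\ge2$. The sets without absolute extreme points are dense in $\cK_g$. However, every $K$ outside a meager subset of $\cK_g$ is the closure of $\mco(\abs K)$.
\end{theorem}

The third result shows that absolute extreme points can be absent even from a set of the form $\Wmax(C)$, and in the smallest possible number of variables. We know of no earlier example of this form.

\begin{theorem}\label{thm:limacon}
For $a\ge0$, let $D_a$ be the set of pairs $(X_1,X_2)$ of self-adjoint matrices such that
\begin{equation}\label{eq:Da}
(\cos\theta+a\cos2\theta)X_1+(\sin\theta+a\sin2\theta)X_2\preceq I\qquad\text{for all }\theta\in\R.
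\end{equation}
Then $D_a=\Wmax(D_a(1))$ belongs to $\cK_2$ and is a free spectrahedrop closed under complex conjugation. It has no absolute extreme points if and only if $0<a<\frac14$.
\end{theorem}

\subsection{Guide to the Paper}
Section \ref{sec:prelim} collects elementary facts about the Arveson boundary. Section \ref{sec:main} proves Theorem \ref{thm:main}. The idea is to take each dilation in $K$ of a point of $M$ and to average its new corner with a point of one fixed set which has empty Arveson boundary. Section \ref{sec:levels} treats prescribed levels and proves Corollary \ref{cor:ellipse}, and Section \ref{sec:generic} proves Theorem \ref{thm:generic}.

Theorem \ref{thm:limacon} is proved in Section \ref{sec:examples}, independently of Sections \ref{sec:main}--\ref{sec:generic}. It supplies the fixed set just mentioned. Evert's two variable example \cite[Section 5]{E18} would serve equally well, except for the last two assertions of Theorem \ref{thm:main}\eqref{it:sandwich}.

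\section{The Arveson Boundary, Hulls and Averages}\label{sec:prelim}

The first two lemmas are known; see \cite{EHKM18,Kr19,HL21}. We include their short proofs.

\begin{lemma}\label{lem:arv}
Let $K\in\cK_g$ and $X\in\arv K$.
\begin{enumerate}
\item\label{it:reduce} If $X=V^*ZV$ with $Z\in K$ and $V$ an isometry, then $\ran V$ reduces $Z$.
\item\label{it:euc} $X\in\euc K$.
\item\label{it:sum} $X$ is unitarily equivalent to a direct sum of elements of $\abs K$.
\end{enumerate}
In particular, $\abs K=\emptyset$ if and only if $\arv K=\emptyset$.
\end{lemma}

\begin{proof}
For a unit vector $u\perp\ran V$, the compression of $Z$ to $\ran V\oplus\C u$ is a one step dilation of $X$ in $K$. Hence $V^*Zu=0$, which gives \eqref{it:reduce}. If $X\pm H\in K$, then $\left(\begin{smallmatrix}X&H\\H&X\end{smallmatrix}\right)$ is unitarily equivalent to $(X+H)\oplus(X-H)\in K$, so $H=0$ by \eqref{it:reduce}. This gives \eqref{it:euc}. A nontrivial one step dilation of a direct summand of $X$ yields one of $X$. So the irreducible summands of $X$ lie in $\arv K$, and \eqref{it:sum} follows from \eqref{eq:EHKM}.
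\end{proof}

\begin{lemma}\label{lem:hull}
If $F\subset\bbS_m^g$ is nonempty and compact, then $\mco F\in\cK_g$. If $K,K'\in\cK_g$, then $\mco(K\cup K')\in\cK_g$.
\end{lemma}

\begin{proof}
Only closedness needs proof. The pairs $(V^*V,V^*XV)$ with $X\in F$, $V:\C^n\to\C^m$ and $\operatorname{tr}V^*V=n$ form a compact subset of $\bbS_n^{g+1}$. Its convex hull is compact, and $(\mco F)(n)$ is the slice of this hull on which the first coordinate is $I$.

An element of $\mco(K\cup K')$ of size $n$ has the form $V^*XV+W^*X'W$ with $X\in K$, $X'\in K'$ and $V^*V+W^*W=I$. Compressing $X$ and $X'$ to $\ran V$ and $\ran W$, we may assume that their sizes are at most $n$. So level $n$ is a finite union of continuous images of compact sets.
\end{proof}

\begin{lemma}\label{lem:average}
Let $(K_k)_k$ be a finite or countable family in $\cK_g$ with bounded union, and let $t_k>0$ with $\sum_kt_k=1$. Define $L=\sum_kt_kK_k$ by
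\[
L(n)=\Big\{\sum_kt_kZ^k\ \Big|\ Z^k\in K_k(n)\Big\}.
\]
Then $L\in\cK_g$. If $Z^k\in K_k(n)$ and $\sum_kt_kZ^k\in\arv L$, then $Z^k\in\arv K_k$ for every $k$.
\end{lemma}

\begin{proof}
The set $L$ is bounded and closed under direct sums and compressions, and $L(n)$ is a continuous image of the compact space $\prod_kK_k(n)$. Suppose that $Z^j$ has a nontrivial one step dilation $Y^j\in K_j$. For $k\ne j$ put $Y^k=Z^k\oplus x^k$ with any $x^k\in K_k(1)$. Then $\sum_kt_kY^k\in L$ is a nontrivial one step dilation of $\sum_kt_kZ^k$.
\end{proof}

\section{Removing Absolute Extreme Points}\label{sec:main}

In this section $K\in\cK_g$ is fixed and $K(1)$ is not contained in a line. We first place a set with empty Arveson boundary inside $K$, with some room to spare.

\begin{lemma}\label{lem:seed}
There are a set $D\in\cK_g$ and a nonzero $e\in\R^g$ such that $\arv D=\emptyset$ and $\Theta\pm eI\in K$ for all $\Theta\in D$. In particular $D\subset K$. Moreover, $D$ is a free spectrahedrop closed under complex conjugation.
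\end{lemma}

\begin{proof}
Choose a nondegenerate triangle $\Delta\subset K(1)$ with vertices $x^0,x^1,x^2$. Let $\alpha$ be an affine bijection from $\R^2$ onto the plane of $\Delta$ which maps $D_{1/5}(1)$ into the relative interior of $\Delta$. Apply $\alpha$ to matrix pairs, multiplying its constant term by $I$, and set $D=\alpha(D_{1/5})$. The linear part of $\alpha$ is injective, so $\alpha$ takes nontrivial dilations to nontrivial dilations. By Theorem \ref{thm:limacon} and Lemma \ref{lem:arv}, the set $D\in\cK_g$ is a free spectrahedrop, is closed under complex conjugation, and has empty Arveson boundary.

Choose $e\neq0$ with $D(1)\pm e\subset\Delta$, and let $Z=\Theta\pm eI$ with $\Theta\in D$. Then $v^*Zv\in\Delta$ for every unit vector $v$. Let $\lambda_0,\lambda_1,\lambda_2$ be affine functions on $\R^g$ which restrict to the barycentric coordinates on $\Delta$. Testing on unit vectors shows that $\lambda_j(Z)\succeq0$, that $\sum_j\lambda_j(Z)=I$, and that
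\[
Z=\sum_j\lambda_j(Z)^{1/2}(x^jI)\lambda_j(Z)^{1/2}.
\]
Thus $Z\in K$.
\end{proof}

\subsection{The Construction}
Fix $D$ and $e$ as in Lemma \ref{lem:seed}, and let $N\in\cK_g$ with $N\subset K$. Call a tuple $S$ on $\cH_1\oplus\cH_2$ \df{admissible} for $N$ if
\begin{equation}\label{eq:admissible}
S=\frac12\,Y+\frac12\,(R\oplus\Theta),\qquad\text{where}\quad
Y=\begin{pmatrix}R&\beta\\ \beta^*&\gamma\end{pmatrix}\in K,\quad R\in N,\quad\Theta\in D.
\end{equation}
The dimensions of $\cH_1$ and $\cH_2$ are arbitrary. One of the two spaces may be zero, in which case the condition on $R$ or on $\Theta$ is void. Let $G(N)$ be the set of all compressions of admissible tuples.

Suppose that $Z=V^*SV$, where $V$ is an isometry with components $V_j:\C^n\to\cH_j$. Compressing $Y$ and $R\oplus\Theta$ to $\ran V_1\oplus\ran V_2$ preserves all the conditions in \eqref{eq:admissible}. Hence every $Z\in G(N)$ has a representation in which $V_1$ and $V_2$ are surjective. We call such a representation \df{reduced}.

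\begin{prop}\label{prop:G}
We have $G(N)\in\cK_g$, $N\subset G(N)\subset K$, and
\[
\arv G(N)=N\cap\arv K.
\]
\end{prop}

\begin{proof}
After a permutation of blocks, a direct sum of admissible tuples is admissible. So $G(N)$ is matrix convex. Taking $\cH_2=0$ shows that $N\subset G(N)$. An admissible tuple is an average of two elements of $K$, so $G(N)\subset K$. In a reduced representation of a tuple of size $n$ we have $\dim\cH_j\le n$. Therefore level $n$ of $G(N)$ is a finite union of continuous images of compact sets, and $G(N)\in\cK_g$.

The inclusion $N\cap\arv K\subset\arv G(N)$ follows from $N\subset G(N)\subset K$. For the converse, let $Z\in\arv G(N)$ have the reduced representation $Z=V^*SV$, with $S$ as in \eqref{eq:admissible}. Suppose that $\cH_2\ne0$. As $\arv D=\emptyset$, there is a one step dilation
\[
\Theta'=\begin{pmatrix}\Theta&\eta\\ \eta^*&\delta\end{pmatrix}\in D\qquad\text{with }\eta\ne0.
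\]
Since $Y\oplus\delta\in K$, the tuple $S'=\frac12(Y\oplus\delta)+\frac12(R\oplus\Theta')$ is admissible on $\cH_1\oplus(\cH_2\oplus\C)$. Thus
\[
(V\oplus1)^*S'(V\oplus1)=\begin{pmatrix}Z&\frac12V_2^*\eta\\[2pt] \frac12\eta^*V_2&\delta\end{pmatrix}\in G(N).
\]
The map $V_2^*$ is injective, so this dilation is nontrivial, a contradiction. Hence $\cH_2=0$ and $Z\in N$.

Now let $\left(\begin{smallmatrix}Z&\beta\\ \beta^*&\gamma\end{smallmatrix}\right)\in K$ be any one step dilation of $Z$, and pick $x\in D(1)$. Because $Z\in N$, the tuple
\[
\begin{pmatrix}Z&\frac12\beta\\[2pt] \frac12\beta^*&\frac12(\gamma+x)\end{pmatrix}
\]
is admissible and so lies in $G(N)$. It follows that $\beta=0$. Hence $Z\in\arv K$.
\end{proof}

\subsection{Free Spectrahedrops}
To describe $G(N)$ by linear matrix inequalities we homogenize. For $J\in\cK_g$ let
\[
\widehat J=\{(V^*V,V^*XV)\mid X\in J(m),\ V:\C^n\to\C^m,\ m,n\in\bbN\}.
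\]
By the polar decomposition, $(P,W)\in\widehat J$ if and only if $P\succeq0$ and $W=V^*XV$, where $V=P^{1/2}$ is viewed as a map onto $\ran P$ and $X\in J$ acts on $\ran P$. For $P=0$ this means $W=0$.

\begin{prop}\label{prop:drop}
If $N$ and $K$ are free spectrahedrops, then so is $G(N)$.
\end{prop}

\begin{proof}
We first show that $\widehat J$ is a free spectrahedrop whenever $J\in\cK_g$ is one. Let $J$ be defined by a pencil $L_A$ in $g+h$ variables, and let $r>0$ bound the norms of its elements. Then $(P,W)\in\widehat J$ if and only if there is a self-adjoint $h$-tuple $T$ with
\[
A_0\otimes P-\sum_{i=1}^gA_i\otimes W_i-\sum_{j=1}^hA_{g+j}\otimes T_j\succeq0,\qquad -rP\preceq W_i\preceq rP\quad(1\le i\le g).
\]
Necessity follows by conjugating by $V$. For sufficiency, the second group of inequalities shows that $P\succeq0$ and that each $W_i$ vanishes on $\ker P$. Now compress the first inequality to $\ran P$ and conjugate by $P^{-1/2}$.

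We claim that $Z\in\bbS_n^g$ belongs to $G(N)$ if and only if there are self-adjoint $n\times n$ matrices $P_1,P_2$, a tuple $W=(W^{jk})_{j,k=1}^2\in\bbS_{2n}^g$ and a tuple $\Xi\in\bbS_n^g$ such that
\begin{equation}\label{eq:lift}
\begin{gathered}
(P_1\oplus P_2,W)\in\widehat K,\qquad (P_1,W^{11})\in\widehat N,\qquad (P_2,\Xi)\in\widehat D,\\
P_1+P_2=I,\qquad Z=W^{11}+\tfrac12\big(W^{12}+W^{21}+W^{22}+\Xi\big).
\end{gathered}
\end{equation}
If $Z=V^*SV$ with $S$ as in \eqref{eq:admissible}, take $P_j=V_j^*V_j$, $W=(V_1\oplus V_2)^*Y(V_1\oplus V_2)$ and $\Xi=V_2^*\Theta V_2$. Conversely, assume \eqref{eq:lift} and let $V_j=P_j^{1/2}:\C^n\to\cH_j=\ran P_j$. There are $Y\in K$, $R\in N$ and $\Theta\in D$ with
\[
W=(V_1\oplus V_2)^*Y(V_1\oplus V_2),\qquad W^{11}=V_1^*RV_1,\qquad\Xi=V_2^*\Theta V_2.
\]
Since $V_1$ is surjective, the upper left block of $Y$ is $R$. So these data define an admissible tuple $S$, and $Z=V^*SV$ for the isometry $V$ with components $V_1,V_2$. This proves the claim.

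Write each $2n\times2n$ unknown, including the auxiliary variables for $\widehat K$, in terms of its two diagonal blocks and the real and imaginary parts of its upper right block. Then \eqref{eq:lift} becomes a finite system of linear matrix inequalities and linear equations in self-adjoint $n\times n$ unknowns, with coefficients independent of $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\eqref{it:sandwich}]
Take $L=G(M)$. Proposition \ref{prop:G} and \eqref{eq:EHKM} give $\abs L=M\cap\abs K$. This set is contained in $\abs L'$ for every $L'$ between $M$ and $K$, which gives the stated equivalence. Proposition \ref{prop:drop} covers free spectrahedrops. If $M$ and $K$ are closed under complex conjugation, then so is the set of admissible tuples, and hence so is $L$.
\end{proof}

\subsection{Keeping a Prescribed Set of Absolute Extreme Points}
For the second part of the theorem we apply the construction to pieces of $M$. Given $N\in\cK_g$ with $N\subset M$, set
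\[
M_N=\mco\big(M\cup G(N)\big).
\]
By Lemma \ref{lem:hull} and Proposition \ref{prop:G}, we have $M_N\in\cK_g$ and $M\subset M_N\subset K$.

\begin{lemma}\label{lem:piece}
The set $M_N$ has the following properties.
\begin{enumerate}
\item\label{it:inM} $\arv M_N\subset M$.
\item\label{it:kill} $N\cap\arv M_N\subset\arv K$.
\item\label{it:keep} If $X\in\abs M\cap\euc K$ and $X\notin N$, then $X\in\arv M_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
An absolute extreme point of $M_N$ is unitarily equivalent to a summand of an element of $M$ or of $G(N)$, so it lies in one of these sets. In the second case it lies in $\arv G(N)\subset N\subset M$. Item \eqref{it:inM} now follows from Lemma \ref{lem:arv}\eqref{it:sum}. Item \eqref{it:kill} holds because $N\cap\arv M_N\subset\arv G(N)\subset\arv K$.

For \eqref{it:keep}, let $X$ have size $n$ and let $X'\in M_N$ be a one step dilation of $X$. Write $X'=U^*(Z\oplus S)U$, where $Z\in M$ acts on $\cH_0$, the tuple $S$ is as in \eqref{eq:admissible}, and $U:\C^{n+1}\to\cH_0\oplus\cH_1\oplus\cH_2$ is an isometry. Let $V$ be the restriction of $U$ to $\C^n$, with components $V_0,V_1,V_2$. Then $X$ is the midpoint of $V^*(Z\oplus Y)V$ and $V^*(Z\oplus R\oplus\Theta)V$, both of which lie in $K$. Since $X\in\euc K$, we obtain
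\[
X=V_0^*ZV_0+V_1^*RV_1+V_2^*\Theta V_2.
\]
Replacing $\Theta$ by $\Theta\pm eI$ shows that $X\pm eV_2^*V_2\in K$. Hence $V_2=0$.

What remains is a matrix convex combination of elements of $M$. If $V_1\ne0$, then $X\in\abs M$ is unitarily equivalent to a summand of $R$, contrary to $X\notin N$. Thus $V_1=0$, the map $V_0$ is an isometry, and $X=V_0^*ZV_0$. By Lemma \ref{lem:arv}\eqref{it:reduce}, applied in $M$, the range of $V_0$ reduces $Z$. Therefore $\ran V$ reduces $Z\oplus S$, and $X'$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\eqref{it:prescribe}]
Let $F$ be the set of irreducible tuples in $M\setminus E$. If $F$ is empty, then $E=\abs M$ and we take $L=M$. Assume that $F\ne\emptyset$. Irreducibility is an open condition and $E$ is a $G_\delta$ set, so each $F(n)$ is $\sigma$-compact. Write $F=\cup_{k=1}^\infty F_k$, where each $F_k$ is a nonempty compact subset of a single level and repetitions are allowed.

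By Lemma \ref{lem:hull}, the set $N_k=\mco F_k\subset M$ belongs to $\cK_g$. It is disjoint from $E$. Indeed, a point of $N_k\cap\abs M$ is unitarily equivalent to a summand of an element of $F_k$, and hence, by irreducibility, to that element itself. As $E$ is unitarily invariant, the point is not in $E$. Define
\[
L=\sum_{k=1}^\infty2^{-k}M_{N_k}.
\]
Then $L\in\cK_g$ by Lemma \ref{lem:average}, and $M\subset L\subset K$.

Let $X\in E$, and let $\sum_k2^{-k}Y^k$, with $Y^k\in M_{N_k}$, be a one step dilation of $X$. The upper left corners of the $Y^k$ lie in $K$ and their weighted average is $X\in\euc K$. So each corner equals $X$. By Lemma \ref{lem:piece}\eqref{it:keep}, each $Y^k$ is a trivial dilation. Thus $X\in\arv L$, and $X\in\abs L$ because $X$ is irreducible.

Conversely, let $X\in\abs L$ and write $X=\sum_k2^{-k}X^k$ with $X^k\in M_{N_k}$. Lemmas \ref{lem:average} and \ref{lem:piece}\eqref{it:inM} show that every $X^k$ lies in $M$. Hence $X\in M$. We may therefore apply Lemma \ref{lem:average} again, to the representation $X=\sum_k2^{-k}X$, and conclude that $X\in\arv M_{N_k}$ for every $k$. If $X\notin E$, then $X\in F_k\subset N_k$ for some $k$. Lemma \ref{lem:piece}\eqref{it:kill} then gives $X\in M\cap\abs K\subset E$, a contradiction. So $\abs L=E$.
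\end{proof}

\section{Matrix Convex Sets with Prescribed Levels}\label{sec:levels}

Fix $K\in\cK_g$ and $n\in\bbN$. Put $K^-=\mco K(n)$, and let $K^+$ be the set of tuples all of whose compressions of size at most $n$ lie in $K$. These are the familiar $n$-minimal and $n$-maximal sets; see \cite{X12} for the operator system version.

Both belong to $\cK_g$. For $K^-$ this is Lemma \ref{lem:hull}. The set $K^+$ is closed, bounded and closed under compressions. It is closed under direct sums because a compression of $X\oplus X'$ of size at most $n$ is a matrix convex combination of compressions of $X$ and $X'$ of size at most $n$. Level $n$ of a matrix convex set determines the lower levels, and both $K^-$ and $K^+$ agree with $K$ at levels $1,\dots,n$. It follows that, for $L\in\cK_g$,
\begin{equation}\label{eq:levels}
L(n)=K(n)\quad\Longleftrightarrow\quad K^-\subset L\subset K^+.
\end{equation}
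Every element of $\abs K^-$ has size at most $n$, since it is unitarily equivalent to a summand of an element of $K(n)$.

\begin{theorem}\label{thm:levels}
Assume that $K(1)$ is not contained in a line, and let $E$ be a set of tuples of size at most $n$. There is an $L\in\cK_g$ with $L(n)=K(n)$ and $\abs L=E$ if and only if $E$ is a unitarily invariant $G_\delta$ set and
\[
(\abs K^+)(m)\subset E(m)\subset(\abs K^-)(m)\qquad\text{for }m=1,\dots,n.
\]
In particular, $K(n)$ is level $n$ of a member of $\cK_g$ without absolute extreme points if and only if $K^+$ has no absolute extreme points of size at most $n$.
\end{theorem}

\begin{proof}
Suppose that $L$ exists. The inclusions follow from \eqref{eq:levels}, because $K^-$, $L$ and $K^+$ agree at levels $1,\dots,n$. Unitary invariance is clear. For each $k$, the tuples in $L(m)$ which have a dilation \eqref{eq:dilation} in $L$ with $\|\beta\|\ge1/k$ form a compact set, as do the reducible tuples in $L(m)$. By \eqref{eq:EHKM}, $\abs L$ is a $G_\delta$ set.

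Conversely, suppose that $E$ satisfies the conditions. The set $K^-\cap\abs K^+$ lies in $\abs K^-$, so its elements have size at most $n$ and therefore belong to $E$. By Lemma \ref{lem:arv}\eqref{it:euc}, each element of $E(m)$ is an extreme point of $K^-(m)=K^+(m)$. Apply Theorem \ref{thm:main}\eqref{it:prescribe} to the pair $K^-\subset K^+$.
\end{proof}

Even the hull of a single matrix tuple can be matched below the size of that tuple.

\begin{cor}
Let $A\in\bbS_d^g$ be irreducible, with $d\ge2$. There is an $L\in\cK_g$ without absolute extreme points which is contained in $\mco\{A\}$ and agrees with it at levels $1,\dots,d-1$.
\end{cor}

\begin{proof}
Let $K=\mco\{A\}$ and $M=\mco K(d-1)$. The entries of $A$ do not all commute, so $K(1)$ is not contained in a line. Elements of $\abs K$ have size $d$, while elements of $M\cap\abs K\subset\abs M$ have size less than $d$. Thus $M\cap\abs K=\emptyset$, and Theorem \ref{thm:main}\eqref{it:sandwich} applies.
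\end{proof}

\subsection{The First Level}
For $n=1$ and $K(1)=C$ we have $K^-=\mco C$ and $K^+=\Wmax(C)$. Let $C_\sharp$ be the set of extreme points of $C$ which lie on no ellipse contained in $C$. The next lemma uses the classical elliptical range argument for corners of numerical ranges \cite{D57}; compare \cite[Proposition 4.3]{PS19} and \cite[Section 3]{P22}. Its first assertion is well known.

\begin{lemma}\label{lem:levelone}
Let $C\subset\R^g$ be nonempty, compact and convex. Then $\abs(\mco C)$ is the set of extreme points of $C$, and $(\abs\Wmax(C))(1)=C_\sharp$.
\end{lemma}

\begin{proof}
Elements of $\abs(\mco C)$ have size one and are extreme in $C$. Conversely, let $x$ be extreme in $C$. A one step dilation of $x$ in $\mco C$ is a compression $U^*(\oplus_jx^j)U$ with $x^j\in C$. The first column of $U$ is supported on the indices with $x^j=x$. It is therefore a joint eigenvector of $\oplus_jx^j$, and the dilation is trivial.

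Suppose that $x\in C$ has a nontrivial one step dilation $\left(\begin{smallmatrix}x&\beta\\ \bar\beta&\gamma\end{smallmatrix}\right)\in\Wmax(C)$. After conjugating by a diagonal unitary, we may assume that $b=\operatorname{Re}\beta\ne0$. Compressing to the vector $(\cos\frac s2,\sin\frac s2)$ gives
\[
\frac{x+\gamma}2+\frac{x-\gamma}2\cos s+b\sin s\in C\qquad\text{for all }s\in\R.
\]
If $x-\gamma$ and $b$ are linearly independent, this curve is an ellipse through $x$. Otherwise it lies on the line $x+\R b$ and passes through $x$ with velocity $b$, so $x$ is not extreme. In either case $x\notin C_\sharp$.

Conversely, let $x\in C\setminus C_\sharp$. There are $c\in\R^g$ and a nonzero $b\in\R^g$ such that $c+(x-c)\cos s+b\sin s\in C$ for all $s$. (If $x$ is not extreme, take $c=x$.) Every compression of $\left(\begin{smallmatrix}x&b\\ b&2c-x\end{smallmatrix}\right)$ of size one lies in the convex hull of this curve. So this tuple is a nontrivial dilation of $x$ in $\Wmax(C)$.
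\end{proof}

Theorem \ref{thm:levels} with $n=1$ now reads as follows.

\begin{cor}\label{cor:levelone}
Let $C\subset\R^g$ be a compact convex set not contained in a line, and let $E\subset C$. There is an $L\in\cK_g$ with $L(1)=C$ and $\abs L=E$ if and only if $E$ is a $G_\delta$ set of extreme points of $C$ which contains $C_\sharp$.
\end{cor}

For example, every $G_\delta$ subset of the unit circle is the full set of absolute extreme points of some member of $\cK_2$ whose first level is the unit disk.

\begin{proof}[Proof of Corollary \ref{cor:ellipse}]
If $L(1)=C$, then $L\subset\Wmax(C)$, so $C_\sharp\subset\abs L$ by Lemma \ref{lem:levelone}. This proves necessity. If $C_\sharp=\emptyset$, then $C$ contains an ellipse and so is not contained in a line. Apply Corollary \ref{cor:levelone} with $E=\emptyset$.
\end{proof}

\section{Generic Matrix Convex Sets}\label{sec:generic}

For $A\in\bbS_m^{g+1}$, let $f_A(X)$ be the largest eigenvalue of $L_A(X)$. Set
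\[
h_n(K,A)=\max_{X\in K(n)}f_A(X)\quad(n\geq 1),\qquad h_0(K,A)=-\infty.
\]
These functions are jointly continuous in $(K,A)$ and nondecreasing in $n$. Every vector of $\C^m\otimes\C^n$ lies in $\C^m\otimes\cH$ for some subspace $\cH$ of dimension at most $m$. Hence $f_A\le h_m(K,A)$ on all of $K$.

Let $\cU_m\subset\cK_g\times\bbS_m^{g+1}$ be the open set on which $h_{m-1}<h_m$. For $k\in\bbN$, let $\cU_{m,k}$ consist of the $(K,A)\in\cU_m$ with the following property: if $X$ maximizes $f_A$ on $K(m)$, then every dilation \eqref{eq:dilation} of $X$ in $K$ has $\|\beta\|<1/k$. The eigenvector argument in the next proof is adapted from the theory of matrix exposed points \cite{Kr19,KS22}.

\begin{lemma}\label{lem:dense}
The set $\cU_{m,k}$ is open and is dense in $\cU_m$.
\end{lemma}

\begin{proof}
Suppose that pairs $(K_j,A^j)\in\cU_m\setminus\cU_{m,k}$ converge to $(K,A)\in\cU_m$. Choose dilations in $K_j(m+1)$ which violate the defining property. A subsequence converges to a dilation in $K(m+1)$ which violates it for $(K,A)$. So $\cU_{m,k}$ is open.

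For density, let $(K,A)\in\cU_m$. If $m=1$, first perturb $A$ so that the affine function $f_A$ on $\R^g$ is not constant. Let $X$ maximize $f_A$ on $K(m)$. Then $X$ does not minimize the convex function $f_A$ on $\bbS_m^g$. For $m\ge2$ this holds because $f_A(xI)\le h_{m-1}(K,A)$ when $x\in K(1)$. Consequently there are tuples $X'$ arbitrarily close to $X$ with $f_A(X')>h_m(K,A)$. Put $K'=\mco(K\cup\{X'\})$, which lies in $\cK_g$ by Lemma \ref{lem:hull}. Its elements are the compressions of the tuples
\begin{equation}\label{eq:big}
B=Y\oplus(X'\otimes I_r),\qquad Y\in K,\ r\in\bbN.
\end{equation}
Thus $d(K,K')\le\|X-X'\|$ and $h_m(K',A)=f_A(X')$. If $X'$ is close enough to $X$, then $(K',A)\in\cU_m$. We show that in this case $(K',A)\in\cU_{m,k}$.

Let $Z$ maximize $f_A$ on $K'(m)$, and let $v\in\C^m\otimes\C^m$ be an eigenvector of $L_A(Z)$ for its largest eigenvalue. Viewed as an $m\times m$ matrix, $v$ is invertible, since otherwise a compression of $Z$ would show that $h_{m-1}(K',A)\geq h_m(K',A)$. This applies in particular to $Z=X'$. A complex space of square matrices whose nonzero elements are all invertible has dimension at most one. So the top eigenspace of $L_A(X')$ is spanned by a single invertible $v'$.

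Now let $U^*BU$, with $B$ as in \eqref{eq:big} and $U$ an isometry, be a one step dilation of $Z$. Let $V$ be the restriction of $U$ to $\C^m$. As $f_A(Y)<f_A(X')$, the largest eigenvalue of $L_A(B)$ is $f_A(X')$, with eigenspace $0\oplus(v'\otimes\C^r)$. The Rayleigh quotient of $L_A(B)$ at $(I\otimes V)v$ is $f_A(Z)=f_A(X')$. Hence $(I\otimes V)v=0\oplus(v'\otimes\xi)$ for some $\xi\in\C^r$. Applying linear functionals to the first tensor factor and using the invertibility of $v$ and $v'$, we find that $\ran V=0\oplus(\C^m\otimes\xi)$. This subspace reduces $B$, so the dilation is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Since $g\geq2$, Lemma \ref{lem:seed} provides a set $D\in\cK_g$ with $\arv D=\emptyset$. For $K\in\cK_g$ and $0<t<1$, the set $(1-t)K+tD$ has empty Arveson boundary by Lemma \ref{lem:average}, and it tends to $K$ as $t\to0$. This proves density.

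Let $\cG_{m,k}$ be the union of $\cU_{m,k}$ and the complement of the closure of $\cU_m$. By Lemma \ref{lem:dense} it is open and dense in $\cK_g\times\bbS_m^{g+1}$. So for each nonempty open set $O\subset\bbS_m^{g+1}$, the set of $K$ such that $(K,A)\in\cG_{m,k}$ for some $A\in O$ is open and dense. Let $O$ run through a countable base. We see that, for all $K$ outside a meager set, every section $\{A\mid(K,A)\in\cG_{m,k}\}$ is open and dense. Fix such a $K$. By Baire's theorem, for each $m$ there is a dense set of $A\in\bbS_m^{g+1}$ with the following property:
\begin{equation}\label{eq:good}
\text{if $(K,A)\in\cU_m$, then every maximizer of $f_A$ on $K(m)$ lies in $\arv K$.}
\end{equation}

Let $K_0$ be the closure of $\mco(\abs K)$. It contains $\arv K$ by Lemma \ref{lem:arv}\eqref{it:sum}, and it is nonempty by \eqref{eq:good} with $m=1$. Suppose that $K_0\ne K$, and let $m$ be the first level at which they differ. The Effros--Winkler separation theorem \cite[Theorem 5.4]{EW97} says that if $X\in\bbS_m^g$ lies outside a closed matrix convex set containing $0$, then some pencil of size $m$ is positive semidefinite on the set but not at $X$. After a translation and a change of sign, we obtain $A\in\bbS_m^{g+1}$ with $h_m(K_0,A)<h_m(K,A)$. This inequality is open in $A$, so we may assume that \eqref{eq:good} holds. Moreover
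\[
h_{m-1}(K,A)=h_{m-1}(K_0,A)\le h_m(K_0,A)<h_m(K,A),
\]
so $(K,A)\in\cU_m$. A maximizer of $f_A$ on $K(m)$ therefore lies in $K_0$, which contradicts $h_m(K_0,A)<h_m(K,A)$.
\end{proof}

\section{Examples}\label{sec:examples}

We turn to the sets $D_a$ of Theorem \ref{thm:limacon}. Let $p_1(\theta)$ and $p_2(\theta)$ be the coefficients of $X_1$ and $X_2$ in \eqref{eq:Da}. With $w=e^{i\theta}$ we have $p_1+ip_2=w+aw^2$, so the curve $p=(p_1,p_2)$ is a lima\c{c}on. For $X\in\bbS_n^2$ put $T=\frac12(X_1-iX_2)$ and define the Laurent polynomial
\[
Q_X(w)=I-(w+aw^2)T-(w^{-1}+aw^{-2})T^*.
\]
Then $Q_X(e^{i\theta})=I-p_1(\theta)X_1-p_2(\theta)X_2$. Thus $X\in D_a$ exactly when $Q_X\succeq0$ on the unit circle. In that case $\|T\|\le1$ by the Cauchy--Schwarz inequality, since $Q_X$ has mean $I$ and has $-T$ as a Fourier coefficient. So $\|X\|\le2$ on $D_a$.

The off-diagonal part of a one step dilation of $X$ consists of $2n$ complex numbers. We will see that every two zeros of $\det Q_X$ on the circle impose one linear condition on these numbers, in analogy with the kernel conditions for free spectrahedra in \cite{EH19}. The degree of $\det Q_X$ allows $4n$ zeros, and the point of the next lemma is that this many never lie on the circle.

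\begin{lemma}\label{lem:zeros}
Let $0<a<\frac14$ and $X\in D_a(n)$. Then $\det Q_X$ is not identically zero and has fewer than $4n$ zeros on the unit circle, counted with multiplicity.
\end{lemma}

\begin{proof}
Let $w_0$ be a root of $aw^2+w+a$. Then $w_0^{-1}$ is also a root, so
\[
w_0+aw_0^2=-a=w_0^{-1}+aw_0^{-2}.
\]
Hence $Q_X(w_0)=I+aX_1$, which is invertible because $\|X_1\|\le2$. So the polynomial $q(w)=\det\big(w^2Q_X(w)\big)$ is nonzero.

The matrix polynomial $w^2Q_X(w)$ is the sum of $-(aw^4+w^3)T$ and terms of degree at most two. Expanding the determinant gives
\[
q(w)=\det(-T)\,\big(a^nw^{4n}+na^{n-1}w^{4n-1}\big)+\text{terms of degree at most }4n-2.
\]
Suppose that $q$ has $4n$ zeros on the unit circle. Then $\det T\ne0$, these are all the zeros of $q$, and their sum is $-n/a$. This is impossible, since $n/a>4n$.
\end{proof}

\begin{prop}\label{prop:dilate}
If $0<a<\frac14$, then every $X\in D_a$ has a nontrivial one step dilation in $D_a$.
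\end{prop}

\begin{proof}
Let $X$ have size $n$ and write $H(\theta)=Q_X(e^{i\theta})\succeq0$. For $\beta=(\beta_1,\beta_2)\in\C^n\times\C^n$ set $b(\theta)=p_1(\theta)\beta_1+p_2(\theta)\beta_2$.

Let $\theta_0$ be a zero of $\det H$. By Rellich's theorem \cite[Chapter II, \S6]{K76}, the real analytic self-adjoint matrix function $H$ has, near $\theta_0$, real analytic eigenvalues $\lambda_j(\theta)$ and real analytic orthonormal eigenvectors $v_j(\theta)$, for $1\le j\le n$. Each $\lambda_j$ is nonnegative and, by Lemma \ref{lem:zeros}, is not identically zero. So it vanishes at $\theta_0$ to some even order $2m_j\ge0$, and $\det H$ vanishes there to order $2\sum_jm_j$. On a punctured neighborhood of $\theta_0$,
\[
b(\theta)^*H(\theta)^{-1}b(\theta)=\sum_{j=1}^n\frac{|v_j(\theta)^*b(\theta)|^2}{\lambda_j(\theta)}.
\]
This function is bounded near $\theta_0$ provided that each $v_j^*b$ vanishes at $\theta_0$ to order at least $m_j$. That requirement consists of $\sum_jm_j$ homogeneous complex linear equations in $\beta$.

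By Lemma \ref{lem:zeros}, the zeros $\theta_0\in[0,2\pi)$ contribute fewer than $2n$ equations in total. So the equations have a common solution $\beta\ne0$. For this $\beta$ there is an $\varepsilon>0$ such that $\varepsilon^2b^*H^{-1}b\le1$ wherever $H$ is invertible. Taking a Schur complement gives
\[
\begin{pmatrix}H(\theta)&-\varepsilon b(\theta)\\ -\varepsilon b(\theta)^*&1\end{pmatrix}\succeq0
\]
for these $\theta$, and hence for all $\theta$ by continuity. This says that $\left(\begin{smallmatrix}X&\varepsilon\beta\\ \varepsilon\beta^*&0\end{smallmatrix}\right)\in D_a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limacon}]
We have seen that $D_a$ is bounded. The inequalities \eqref{eq:Da} can be tested on unit vectors, so $D_a=\Wmax(D_a(1))\in\cK_2$. They have real coefficients, so $D_a$ is closed under complex conjugation.

By the matrix Fej\'er--Riesz theorem \cite{R68}, $Q_X\succeq0$ on the circle if and only if $Q_X=\Phi^*\Phi$ there for some matrix polynomial $\Phi$ of degree at most two. Equivalently, $Q_X(w)=\sum_{j,k=0}^2w^{k-j}G_{jk}$ for some positive semidefinite block matrix $(G_{jk})$. Comparing coefficients, we see that $X\in D_a$ if and only if there are self-adjoint $Y_1,\dots,Y_4$ with
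\[
\begin{pmatrix}
\frac13I+Y_1&Y_3+iY_4&-aT\\[2pt]
Y_3-iY_4&\frac13I+Y_2&-T-Y_3-iY_4\\[2pt]
-aT^*&-T^*-Y_3+iY_4&\frac13I-Y_1-Y_2
\end{pmatrix}\succeq0.
\]
So $D_a$ is a free spectrahedrop. After multiplication by $3$, its defining pencil even has constant term $I$.

For $0<a<\frac14$, Proposition \ref{prop:dilate} and \eqref{eq:EHKM} give $\abs D_a=\emptyset$. For the other values of $a$ it suffices, by Lemma \ref{lem:arv}, to find a point of $\arv D_a$.

Let $a=0$ and $X=\left(\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right),\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)\right)\in D_0$. The vector $v(\theta)=(\cos\frac\theta2,\sin\frac\theta2)$ lies in the kernel of $Q_X(e^{i\theta})$. So a dilation \eqref{eq:dilation} of $X$ in $D_0$ satisfies $v(\theta)^*(\beta_1\cos\theta+\beta_2\sin\theta)=0$ for all $\theta$. The four products of $\cos\frac\theta2$ or $\sin\frac\theta2$ with $\cos\theta$ or $\sin\theta$ are linearly independent, so $\beta=0$.

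Let $a\ge\frac14$. Put $c=a+\frac1{8a}$ and $x=(-1/c,0)$. Then
\[
Q_x(e^{i\theta})=\frac{2a}{c}\Big(\cos\theta+\frac1{4a}\Big)^2,
\]
so $x\in D_a(1)$. For a dilation \eqref{eq:dilation} of $x$ in $D_a$, the function $b=p_1\beta_1+p_2\beta_2$ is bounded in modulus by a multiple of $|\cos\theta+\frac1{4a}|$. If $a>\frac14$, then $b$ vanishes at $\pm\theta_0$, where $\theta_0\in(0,\pi)$ and $\cos\theta_0=-\frac1{4a}$. The vectors $p(\pm\theta_0)=(-c,\pm\frac12\sin\theta_0)$ are linearly independent, so $\beta=0$. If $a=\frac14$, then $b(\pi)=b'(\pi)=0$. The vectors $p(\pi)=(-\frac34,0)$ and $p'(\pi)=(0,-\frac12)$ are linearly independent, so again $\beta=0$.
\end{proof}

\begin{remark}
Adjoining variables $X_3,\dots,X_g$, subject only to $-I\preceq X_i\preceq I$, to $D_a$ with $0<a<\frac14$ gives a convex body $C\subset\R^g$ with $\abs\Wmax(C)=\emptyset$ for every $g\ge2$. We do not know a geometric description of all such bodies. We also emphasize that our free spectrahedrops are defined by pencils with complex coefficients. The results here do not decide whether closed bounded projections of real free spectrahedra are spanned by their absolute extreme points.
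\end{remark}

\end{document}
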